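\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\classFPT}{\ensuremath{\mathrm{FPT}}}
\newcommand{\classNP}{\ensuremath{\mathrm{NP}}}
\newcommand{\classW}[1]{\ensuremath{\mathrm{W}[#1]}}
\newcommand{\cR}{\mathcal{R}}

\newcommand{\defparproblem}[4]{
  \vspace{3mm}
\noindent\fbox{
  \begin{minipage}{0.96\textwidth}
  \begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lr} #1  & {\bf{Parameter:}} #3 \\ \end{tabular*}
  {\bf{Input:}} #2  \\
  {\bf{Question:}} #4
  \end{minipage}
  }
  \vspace{3mm}
}

\begin{document}

\title{A Quadratic Treewidth Bound for Large Euler Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Euler graph is a connected graph without vertices of odd degree. In the \textsc{Large Euler Subgraph} problem, we are given an undirected graph $G$ with $n$ vertices and $m$ edges, and we have to decide whether some set of at least $k$ vertices induces an Euler graph. Fomin and Golovach proved that the problem is fixed parameter tractable by showing that its NO-instances have treewidth $2^{O(k^2)}$. This bound leads to a running time that is doubly exponential in $k$. We improve both estimates exponentially:
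\begin{itemize}
\item every NO-instance has treewidth less than $5k^2$;
\item \textsc{Large Euler Subgraph} can be solved deterministically in time $2^{O(k^2)}\cdot n+O(m)$.
\end{itemize}
The main ingredient is the following fact. If a vertex is incident with $d$ edges that are not bridges, then it has degree at least $d/5$ in some induced Euler subgraph. This is optimal up to the constant factor, and the best factor is exactly the one in the classical problem on large induced subgraphs with all degrees odd.
\end{abstract}

\section{Introduction}
Euler's characterization of the graphs that can be traversed by a single circuit has two parts: all degrees are even, and the graph is connected. For induced subgraphs, the first condition alone is easy to meet. By a theorem of Gallai (see~\cite[Problem~5.17]{Lovasz}), half of the vertices of any graph induce a subgraph with even degrees. However, all components of this subgraph can be tiny, and it is \classNP-hard to find a largest induced subgraph that satisfies both conditions~\cite{FominG13}.

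The parameterized complexity of Euler subgraph problems was first studied by Cai and Yang~\cite{CaiY11}. They showed that it is \classW{1}-hard to make a graph Eulerian by deleting $k$ vertices, and Cygan et al.~\cite{CyganMPPS14} showed that the same task for edge deletions is \classFPT. Fomin and Golovach~\cite{FominG12} proved that finding an induced Euler subgraph with exactly $k$ vertices is \classW{1}-hard. In~\cite{FominG13}, they turned to the following variant.

\defparproblem{\textsc{Large Euler Subgraph}}{An undirected graph $G$ and a positive integer $k$}{$k$}{Is there a set of $k$ or more vertices of $G$ that induces an Euler graph?}

The main theorem of~\cite{FominG13} states that this problem is \classFPT. Its proof has three steps. First, Ramsey's theorem is used to bound the maximum degree of a 2-connected NO-instance by a number $\Delta_k=2^{\Theta(k^2)}$. Second, a result of Kosowski et al.~\cite{KosowskiLNS15} turns this into the bound $k(\Delta_k-1)+2$ on the treewidth. Third, the problem is solved on a tree decomposition. Even if the last step is single-exponential in the width, the resulting time is $2^{2^{O(k^2)}}\cdot n$. We know of no later improvement of these bounds.

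A separate line of research concerns induced subgraphs in which all degrees are odd. After the sublinear bounds of Caro~\cite{Caro94} and Scott~\cite{Scott92}, Ferber and Krivelevich~\cite{FerberK22} proved that an $n$-vertex graph without isolated vertices has such a subgraph on at least $n/10000$ vertices. This was recently improved to $2n/21$ by Gutin, Hao and Zhou~\cite{GutinHZ26} and to $n/5$ by Zeng~\cite{Zeng26}. Linear bounds are also known when the parity of each degree is prescribed arbitrarily~\cite{GuoGHSZZ26,GutinHZ26}. None of these results requires the subgraph to be connected.

\medskip\noindent\textbf{Our results.}
We keep the three-step plan of~\cite{FominG13} and replace its first step by a bound of the optimal order. We prove that a vertex incident with $d$ edges that are not bridges has degree at least $d/5$ in some induced Euler subgraph (Theorem~\ref{thm:deg}). The proof is a lossless reduction to the problem on odd induced subgraphs, and it shows that the two problems have the same optimal constant (Proposition~\ref{prop:const}). This reduction, Lemma~\ref{lem:terminals}, is the new idea of the paper. The constant $1/5$ comes from~\cite{Zeng26}. For our asymptotic bounds on the treewidth and on the time needed to decide the problem, the theorem of Ferber and Krivelevich would suffice.

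It follows that NO-instances have treewidth less than $5k^2$, and that a solution or a tree decomposition of this width can be found in polynomial time (Theorem~\ref{thm:tw}). Using the rank-based method of Bodlaender et al.~\cite{BodlaenderCKN15}, we then solve \textsc{Large Euler Subgraph} in time $2^{O(k^2)}\cdot n+O(m)$ (Theorem~\ref{thm:main}). In particular, the problem is polynomial for $k=O(\sqrt{\log n})$. For graphs whose induced cycles have bounded length, the treewidth bound becomes $O(k)$, which is optimal, and the algorithm runs in time $2^{O(k)}\cdot n+O(m)$. We do not know whether the treewidth bound is linear for all graphs. Table~\ref{tabl:bounds} compares the old and the new bounds.

\begin{table}[ht]
\begin{center}
{\small
\begin{tabular}{|l|c|c|c|}
\hline
 & From~\cite{FominG13} & This paper & Lower bound\\
\hline
Degree of 2-connected NO-instances & $2^{O(k^2)}$ & $5(k-2)$, Thm~\ref{thm:deg} & $k-2$\\
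\hline
Treewidth of NO-instances & $2^{O(k^2)}$ & $5k^2$, Thm~\ref{thm:tw} & $k-2$\\
\hline
Dependence of the time on $k$ & $2^{2^{O(k^2)}}$ & $2^{O(k^2)}$, Thm~\ref{thm:main} & \\
\hline
\end{tabular}
\caption{Bounds for \textsc{Large Euler Subgraph}. The lower bounds are given by the complete graph $K_{k-1}$.}\label{tabl:bounds}
}
\end{center}
\end{table}

Section~\ref{sec:defs} fixes the notation and recalls the facts about even and odd subgraphs that we use. We prove the degree bound in Section~\ref{sec:deg} and the treewidth bound in Section~\ref{sec:tw}. The algorithm is given in Section~\ref{sec:alg}.

\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
All graphs are finite, simple and undirected. We write $V(G)$ and $E(G)$ for the sets of vertices and edges of $G$, and $n$ and $m$ for their sizes when $G$ is the input of an algorithm. As usual, $N_G(v)$ is the set of neighbors of $v$, $d_G(v)=|N_G(v)|$, and $\Delta(G)$ is the largest degree. For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$, and $G-S=G[V(G)\setminus S]$.

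A \emph{bridge} is an edge that lies on no cycle. We denote by $d^*_G(v)$ the number of edges incident with $v$ that are not bridges, and we put $\Delta^*(G)=\max_{v}d^*_G(v)$. If $G$ is 2-connected, then $\Delta^*(G)=\Delta(G)$.

A graph is \emph{even} if all its degrees are even, and it is \emph{odd} if all its degrees are odd. An \emph{Euler graph} is a nonempty connected even graph. There is no Euler graph on two vertices, and the case $k=1$ of our problem is trivial. Hence we assume throughout that $k\geq 3$.

\medskip
\noindent
{\bf Parameterized complexity.}
A problem with a parameter $k$ is \emph{fixed parameter tractable}, or \classFPT, if it has an algorithm with running time $f(k)\cdot n^{O(1)}$ for a computable function $f$. Running times refer to the word RAM model.

\medskip
\noindent
{\bf Treewidth.}
A \emph{tree decomposition} of $G$ assigns to each node $i$ of a tree a \emph{bag} $B_i\subseteq V(G)$. It is required that both ends of each edge lie in a common bag, and that the nodes whose bags contain any given vertex form a nonempty subtree. The \emph{width} is $\max_i|B_i|-1$, and the \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$.

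\medskip
\noindent
{\bf Even and odd subgraphs.}
Gallai's theorem~\cite[Problem~5.17]{Lovasz} states that the vertex set of every graph $G$ can be split into two, possibly empty, sets that induce even graphs. Such partitions are exactly the solutions of the linear system
$$\sum_{u\in N_G(v)}(1+x_u+x_v)=0\qquad (v\in V(G))$$
over $\mathbb{F}_2$, so one of them can be found in polynomial time.

The next bound is due to Zeng. We include his argument in order to verify the running time. The only change is that a minimum dominating set is replaced by one obtained with the exchange argument of Bollob\'as and Cockayne~\cite{BollobasC79}.

\begin{theorem}[\cite{Zeng26}]\label{thm:odd}
Every graph $F$ without isolated vertices has an odd induced subgraph with at least $|V(F)|/5$ vertices. Such a subgraph can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $r=|V(F)|$. A set $D\subseteq V(F)$ is \emph{dominating} if every vertex outside $D$ has a neighbor in $D$. A \emph{private neighbor} of $u\in D$ is a vertex outside $D$ whose only neighbor in $D$ is $u$.

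Start with $D=V(F)$, and repeat the following while some $u\in D$ has no private neighbor. If $u$ has a neighbor in $D$, remove $u$ from $D$. Otherwise, replace $u$ by any of its neighbors; this neighbor is adjacent to a second vertex of $D$. The set $D$ remains dominating. Each step either decreases $|D|$, or keeps $|D|$ and increases the number of edges of $F[D]$. Hence, after polynomially many steps, every $u\in D$ has a private neighbor $p_u$.

Call a pair of disjoint sets of vertices an \emph{odd cut} if every vertex of either set has an odd number of neighbors in the other. The pair $(D,\{p_u\mid u\in D\})$ is an odd cut with $2|D|$ vertices.

To obtain a second odd cut, for $Z\subseteq D$ let $W_Z$ be the set of vertices outside $D$ with an odd number of neighbors in $Z$. For a uniformly random $Z$, each vertex outside $D$ belongs to $W_Z$ with probability $1/2$. By the method of conditional expectations, we find $Z$ with $|W_Z|\geq (r-|D|)/2$. Notice that $p_u\in W_Z$ for all $u\in Z$. For every $u\in Z$ that has an even number of neighbors in $W_Z$, delete $p_u$ from $W_Z$. The remaining set forms an odd cut with $Z$, and this cut has at least $|W_Z|$ vertices.

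The larger of the two cuts, say $(A_1,A_2)$, has at least
$$\frac15\cdot 2|D|+\frac45\cdot\frac{r-|D|}{2}=\frac{2r}{5}$$
vertices. Let $(U_1,U_2)$ be a Gallai partition of $F[A_1\cup A_2]$. The symmetric differences $U_1\triangle A_1=U_2\triangle A_2$ and $U_1\triangle A_2=U_2\triangle A_1$ partition $A_1\cup A_2$. If $v\in U_a$ and $v\notin A_b$, then the part containing $v$ is $U_a\triangle A_b$. The vertex $v$ has an even number of neighbors in $U_a$ and an odd number in $A_b$, so it has an odd number of neighbors in its own part. Thus both parts induce odd graphs, and we return the larger one.
\end{proof}

\section{Large Euler subgraphs}\label{sec:large}

\subsection{Euler subgraphs through a vertex of large degree}\label{sec:deg}
In this section we prove that a large value of $\Delta^*(G)$ forces a large induced Euler subgraph.

Suppose that we want an induced Euler subgraph that contains a vertex $u$. In the rest of this subgraph, the neighbors of $u$ must have odd degrees and all other vertices must have even degrees. The known bounds for prescribed parities~\cite{GuoGHSZZ26,GutinHZ26} count all vertices of the subgraph. They do not exclude that it avoids $N_G(u)$, in which case it is not attached to $u$. We need a bound that counts only the vertices whose degree is required to be odd.

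Let $G$ be a graph and let $T\subseteq V(G)$ be a set of \emph{terminals}. The pair $(G,T)$ is \emph{feasible} if no component of $G$ contains exactly one terminal. A set $X\subseteq V(G)$ is \emph{$T$-odd} if the vertices of odd degree in $G[X]$ are precisely the vertices of $X\cap T$.

\begin{lemma}\label{lem:terminals}
If $(G,T)$ is feasible, then $G$ has a $T$-odd set $X$ with $|X\cap T|\geq |T|/5$. Such a set can be found in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $T=V(G)$, then feasibility means that $G$ has no isolated vertices, and the claim is Theorem~\ref{thm:odd}. Otherwise, fix a vertex $w\notin T$. We show that $w$ can be either deleted or turned into a terminal, without changing the number of terminals.

\medskip
\noindent
{\bf Case 1.} The pair $(G-\{w\},T)$ is feasible.
Every $T$-odd set of $G-\{w\}$ is also a $T$-odd set of $G$, so the claim follows by induction.

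\medskip
\noindent
{\bf Case 2.} Some component $A$ of $G-\{w\}$ contains exactly one terminal $t$.
Since $(G,T)$ is feasible, $A$ is not a component of $G$. Hence $w$ has a neighbor in $A$. Let $P$ be a shortest $(t,w)$-path in $G[V(A)\cup\{w\}]$. Then $P$ is an induced path, and $t$ is its only terminal. Define
$$G'=G-V(A)\qquad\text{and}\qquad T'=(T\setminus\{t\})\cup\{w\}.$$
We have $|T'|=|T|$ and $|V(G')|<|V(G)|$.

We check that $(G',T')$ is feasible. Let $C$ be the component of $G$ that contains $w$. The graph $C-V(A)$ is connected, because it consists of $w$ and some components of $C-\{w\}$, each of which contains a neighbor of $w$. It contains as many vertices of $T'$ as $C$ contains vertices of $T$, and this number is not one. All other components, and their terminals, are unchanged.

By induction, $G'$ has a $T'$-odd set $X'$ with $|X'\cap T'|\geq |T|/5$. If $w\notin X'$, then $X'\cap T=X'\cap T'$, and we take $X=X'$.

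If $w\in X'$, we take $X=X'\cup V(P)$. No vertex of $G'$ other than $w$ has a neighbor in $A$. Therefore, $G[X]$ is obtained from $G'[X']$ by attaching the path $P$ at $w$. The degree of $w$ was odd and increases by one, so it becomes even, as required for $w\notin T$. The internal vertices of $P$ are not terminals and have degree two. The terminal $t$ has degree one. No other degree changes. Thus $X$ is $T$-odd. Moreover, $X\cap T$ is obtained from $X'\cap T'$ by replacing $w$ with $t$, so $|X\cap T|\geq |T|/5$.

\medskip
Each step takes polynomial time and makes one recursive call on a graph with fewer vertices. This proves the claim about the running time.
\end{proof}

\begin{theorem}\label{thm:deg}
Every vertex $u$ of a graph $G$ belongs to an induced Euler subgraph $H$ with $d_H(u)\geq d^*_G(u)/5$. Such a subgraph can be found in polynomial time. In particular, if $\Delta^*(G)>5(k-2)$, then $G$ has an induced Euler subgraph with at least $k$ vertices.
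\end{theorem}

\begin{proof}
An edge $\{u,v\}$ lies on a cycle if and only if the component of $G-\{u\}$ containing $v$ contains another neighbor of $u$. Let $G'$ be the union of the components of $G-\{u\}$ that contain at least two neighbors of $u$, and let $T=N_G(u)\cap V(G')$. Then $|T|=d^*_G(u)$ and $(G',T)$ is feasible.

Let $X$ be the set given by Lemma~\ref{lem:terminals} for $(G',T)$. Remove from $X$ all components of $G[X]$ that contain no terminal. The set remains $T$-odd, and $X\cap T$ does not change. Put $H=G[X\cup\{u\}]$.

Every component of $G[X]$ contains a neighbor of $u$, so $H$ is connected. Adding $u$ increases by one the degrees of the vertices of $X\cap T$ and no others. Hence all vertices of $X$ have even degrees in $H$. The degree of $u$ is $|X\cap T|$, which is the number of vertices of odd degree in $G[X]$ and is therefore even. Thus $H$ is an Euler graph, and $d_H(u)\geq |T|/5$.

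Finally, if $d^*_G(u)>5(k-2)$, then $d_H(u)\geq k-1$, and $H$ has at least $k$ vertices.
\end{proof}

An Euler subgraph contains no bridge of $G$, so $d_H(u)\leq d^*_G(u)$ for every Euler subgraph $H$ through $u$. Thus Theorem~\ref{thm:deg} is tight up to a constant factor for every graph and every vertex.

We conclude this section by identifying the best factor. Let $c^*$ be the largest real number such that every graph $F$ without isolated vertices has an odd induced subgraph with at least $c^*|V(F)|$ vertices. Its value is unknown. Theorem~\ref{thm:odd} and an example of Caro~\cite{Caro94} give $1/5\leq c^*\leq 2/7$.

\begin{proposition}\label{prop:const}
The number $c^*$ is the largest constant $c$ such that every vertex $u$ of every graph $G$ belongs to an induced Euler subgraph $H$ with $d_H(u)\geq c\cdot d^*_G(u)$.
\end{proposition}

\begin{proof}
The constant $1/5$ enters the proofs of Lemma~\ref{lem:terminals} and Theorem~\ref{thm:deg} only through the case $T=V(G)$ of the lemma. Hence the property holds for $c=c^*$.

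Conversely, suppose that it holds for $c$, and let $F$ be a graph without isolated vertices. Construct $G$ by adding to $F$ a vertex $u$ adjacent to all vertices. Every edge incident with $u$ lies in a triangle, so $d^*_G(u)=|V(F)|$. If $H$ is an induced Euler subgraph containing $u$, then $H-\{u\}$ is an odd induced subgraph of $F$ with $d_H(u)$ vertices. Therefore, $c\leq c^*$.
\end{proof}

\subsection{Bounding the treewidth}\label{sec:tw}
As in~\cite{FominG13}, we pass from degrees to treewidth by means of a theorem of Kosowski et al. We use it in the following form.

\begin{theorem}[\cite{KosowskiLNS15}]\label{thm:chordal}
There is a polynomial-time algorithm that, given a graph $G$ with $\Delta(G)\geq 1$ and an integer $\ell\geq 3$, returns either an induced cycle with at least $\ell$ vertices or a tree decomposition of width at most $\ell(\Delta(G)-1)+2$.
\end{theorem}

\begin{lemma}\label{lem:bridges}
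Let $k,\ell\geq 3$, and let $G$ be a graph with $\Delta^*(G)\leq 5(k-2)$. In polynomial time we can find either an induced cycle of $G$ with at least $\ell$ vertices or a tree decomposition of $G$ of width at most $\ell(5k-11)+2$.
\end{lemma}

\begin{proof}
Delete all bridges of $G$, and let $G_1,\ldots,G_r$ be the components of the resulting graph. The ends of a bridge lie in distinct components. Hence every $G_i$ is an induced subgraph of $G$, and $\Delta(G_i)\leq 5k-10$.

We apply Theorem~\ref{thm:chordal} to every $G_i$ that has an edge. If it returns a cycle, then this cycle is induced in $G$, and we are done. Otherwise, every $G_i$ has a tree decomposition of width at most $\ell(5k-11)+2$; for a one-vertex component we take a single bag.

For every bridge $\{x,y\}$, add a node with the bag $\{x,y\}$. Join it to a node whose bag contains $x$ in the decomposition of the component of $x$, and do the same for $y$. No bridge lies on a cycle of $G$, so the nodes still form a forest. After connecting its trees arbitrarily, we have a tree decomposition of $G$ of the required width.
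\end{proof}

\begin{theorem}\label{thm:tw}
There is a polynomial-time algorithm that, given a graph $G$ and an integer $k\geq 3$, returns either an induced Euler subgraph with at least $k$ vertices or a tree decomposition of width at most
$$k(5k-11)+2<5k^2.$$
If $G$ has no induced cycle with at least $\ell$ vertices, where $3\leq \ell\leq k$, and no induced Euler subgraph with at least $k$ vertices, then $\tw(G)\leq \ell(5k-11)+2$.
\end{theorem}

\begin{proof}
If $\Delta^*(G)>5(k-2)$, then Theorem~\ref{thm:deg} provides the subgraph. Otherwise, we apply Lemma~\ref{lem:bridges} with $\ell=k$ and use the fact that an induced cycle is an induced Euler subgraph. The second statement follows in the same way, by applying the lemma with the given value of $\ell$.
\end{proof}

The graph $K_{k-1}$ has treewidth $k-2$, and its only induced cycles are triangles. Hence the second bound has the optimal order for every fixed $\ell\geq 4$.

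\section{The algorithm}\label{sec:alg}
In this section we combine Theorem~\ref{thm:tw} with an algorithm that is single-exponential in the treewidth. The latter is a standard application of the rank-based method of Bodlaender et al.~\cite{BodlaenderCKN15}, and we give the details for completeness.

For partitions $p$ and $q$ of a set $S$, let $p\sqcup q$ denote the finest partition of $S$ that is refined by both $p$ and $q$. The following result is stated in~\cite{BodlaenderCKN15} for minimum weights. The version for maximum weights is obtained by reversing the order of the weights.

\begin{theorem}[\cite{BodlaenderCKN15}]\label{thm:rank}
Let $S$ be a nonempty set, and let $\mathcal{A}$ be a list of partitions of $S$ with integer weights. In time $2^{O(|S|)}\cdot|\mathcal{A}|^{O(1)}$ one can select a sublist $\mathcal{A}'$ with at most $2^{|S|}$ entries that has the following property. Whenever $p\in\mathcal{A}$ and $q$ is a partition of $S$ with $p\sqcup q=\{S\}$, there is $p'\in\mathcal{A}'$ such that $p'\sqcup q=\{S\}$ and the weight of $p'$ is at least the weight of $p$.
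\end{theorem}

\begin{lemma}\label{lem:dp}
Given a nonempty graph $G$ and its tree decomposition of width $w$ with $N$ nodes, a largest induced Euler subgraph of $G$ can be found in time $2^{O(w)}\cdot(n+N)$.
\end{lemma}

\begin{proof}
Root the decomposition. By duplicating bags, we may assume that each node has at most two children. For a node $i$, let $V_i$ be the union of the bags of $i$ and its descendants. Let $G_i$ be obtained from $G[V_i]$ by deleting the edges with both ends in $B_i$. Recall that $G$ has no edges between $V_i\setminus B_i$ and $V(G)\setminus V_i$. We call a set of vertices \emph{optimal} if it induces a largest Euler subgraph of $G$.

A set $Y\subseteq V_i$ is a \emph{partial solution at $i$} if every vertex of $Y\setminus B_i$ has even degree in $G_i[Y]$ and every component of $G_i[Y]$ meets $B_i$. Its \emph{type} is the pair $(S,Q)$, where $S=Y\cap B_i$ and $Q$ is the set of vertices of $S$ that have odd degree in $G_i[Y]$. The components of $G_i[Y]$ define a partition $\pi(Y)$ of $S$. The only partial solution with $S=\emptyset$ is the empty set.

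Going from the leaves to the root, we construct a family $\cR_i$ of partial solutions for each node $i$. A \emph{candidate at $i$} is a partial solution $Y$ at $i$ such that $Y\cap V_j\in\cR_j$ for every child $j$ of $i$. For each type $(S,Q)$ with $S\neq\emptyset$, we apply Theorem~\ref{thm:rank} to the partitions $\pi(Y)$ of the candidates $Y$ of this type, with the weights $|Y|$. The family $\cR_i$ consists of the selected candidates and the empty set. Thus
$$|\cR_i|\leq\sum_{S\subseteq B_i}2^{|S|}\cdot 2^{|S|}\leq 5^{w+1}.$$

\medskip
\noindent
{\bf Claim A.} {\it
Let $U$ be an optimal set that meets $B_i$. Then there is an optimal set $U'$ such that $U'\cap V_i\in\cR_i$ and $U'$ agrees with $U$ outside $V_i\setminus B_i$.
}

\begin{proof}[Proof of Claim~A]
Assume inductively that the claim holds for the children of $i$, and let $j$ be a child. If $U$ meets $B_j$, we modify $U$ so that $U\cap V_j\in\cR_j$. The modification takes place inside $V_j\setminus B_j$. This set is disjoint from $B_i$, and from $V_{j'}$ if $j'$ is the other child. If $U$ does not meet $B_j$, then $U$ has a vertex in $B_i\setminus B_j$, and this vertex is outside $V_j$. Since $G[U]$ is connected, $U\cap V_j=\emptyset\in\cR_j$. So we may assume that $U\cap V_j\in\cR_j$ for all children $j$.

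Let $Y=U\cap V_i$, $S=U\cap B_i$ and $F=G[(U\setminus V_i)\cup S]$. The graph $G[U]$ is the union of $G_i[Y]$ and $F$. These two graphs have no common edges, and their set of common vertices is $S\neq\emptyset$. As $G[U]$ is connected, every component of each of them meets $S$. The vertices of $Y\setminus S$ have the same degrees in $G_i[Y]$ as in $G[U]$. Hence $Y$ is a candidate at $i$.

Let $q$ be the partition of $S$ defined by the components of $F$. The connectivity of $G[U]$ gives $\pi(Y)\sqcup q=\{S\}$. By Theorem~\ref{thm:rank}, there is $Y'\in\cR_i$ of the same type as $Y$ with $|Y'|\geq|Y|$ and $\pi(Y')\sqcup q=\{S\}$. Put $U'=(U\setminus V_i)\cup Y'$. The graph $G[U']$ is the edge-disjoint union of $G_i[Y']$ and $F$. It is connected, because all components of these two graphs meet $S$ and $\pi(Y')\sqcup q=\{S\}$. It is even, because $Y'$ is a partial solution of the same type as $Y$. Since $|U'|\geq|U|$, the set $U'$ is optimal.
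\end{proof}

Let $U$ be an optimal set. Since $G[U]$ is connected, the nodes whose bags meet $U$ form a subtree. If $i$ is its top node, then $U\subseteq V_i$, and Claim~A shows that $\cR_i$ contains an optimal set. We therefore return a largest set that belongs to some $\cR_i$ and induces an Euler graph.

It remains to estimate the running time. The edges of $G$ can be oriented so that all out-degrees are at most $w$. With such an orientation, all graphs $G[B_i]$ are computed in time $w^{O(1)}\cdot(n+N)$.

For each member $Y$ of $\cR_i$, we store its size, its type, the partition $\pi(Y)$, and pointers to the sets $Y\cap V_j\in\cR_j$. A candidate is determined by a subset of $B_i$ and at most two members of the families of the children, so there are $2^{O(w)}$ combinations to try. The edge set of $G_i$ is the disjoint union, over the children $j$, of $E(G_j)$ and the set of edges of $G[B_j]$ with an end outside $B_i$. Hence the stored data suffice to decide in time $w^{O(1)}$ whether a combination gives a candidate, and to compute the data for it.

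Finally, a nonempty $Y\in\cR_i$ of type $(S,Q)$ induces an Euler graph if and only if $Q$ is the set of vertices of odd degree in $G[S]$ and $\pi(Y)\sqcup q=\{S\}$, where $q$ is the partition of $S$ into the components of $G[S]$. Thus we spend time $2^{O(w)}$ per node, and the output is recovered by following the pointers.
\end{proof}

To construct tree decompositions in linear time, we use the algorithm of Korhonen.

\begin{theorem}[\cite{Korhonen21}]\label{thm:approx}
Given an $n$-vertex graph $G$ and an integer $w$, in time $2^{O(w)}\cdot n$ one can either construct a tree decomposition of $G$ of width at most $2w+1$ or conclude that $\tw(G)>w$.
\end{theorem}

We now have everything needed for the main theorem.

\begin{theorem}\label{thm:main}
{\sc Large Euler Subgraph} on undirected graphs can be solved deterministically in time $2^{O(k^2)}\cdot n+O(m)$. On graphs that have no induced cycle with at least $\ell\geq 3$ vertices, the same algorithm runs in time $2^{O(k\ell)}\cdot n+O(m)$. For a YES-instance, a solution can be constructed in time $2^{O(k^2)}\cdot n^{O(1)}$.
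\end{theorem}

\begin{proof}
We find the bridges of $G$ in time $O(n+m)$ by depth-first search. If $\Delta^*(G)>5(k-2)$, we answer YES, which is correct by Theorem~\ref{thm:deg}.

Otherwise, we run the algorithm of Theorem~\ref{thm:approx} for $w=1,2,\ldots,5k^2$ and stop as soon as it returns a tree decomposition. If it never does, then $\tw(G)>5k^2$, and the answer is YES by Theorem~\ref{thm:tw}. If it succeeds for some $w$, then the decomposition has width at most $2w+1$ and $2^{O(w)}\cdot n$ nodes. We compute a largest induced Euler subgraph by Lemma~\ref{lem:dp} and compare its size with $k$. Since $w\leq 5k^2$, the total time is $2^{O(k^2)}\cdot n+O(m)$.

Suppose that $G$ has no induced cycle with at least $\ell$ vertices. If the algorithm does not stop at the degree test, then $\tw(G)<5k\ell$ by Lemma~\ref{lem:bridges}. Hence only values $w\leq 5k\ell$ are tried, which gives the second bound.

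To construct a solution, we run the algorithm of Theorem~\ref{thm:tw}. It returns either a solution or a tree decomposition of width less than $5k^2$, and in the latter case we apply Lemma~\ref{lem:dp}.
\end{proof}

We close with the question left open by Theorem~\ref{thm:tw}. Does every graph without induced Euler subgraphs on at least $k$ vertices have treewidth $O(k)$? By Lemma~\ref{lem:dp} and Theorem~\ref{thm:approx}, a positive answer would give an algorithm with running time $2^{O(k)}\cdot n+O(m)$ for all graphs. Since the degree bound is already linear, such an improvement cannot come from the first step of the proof alone.

\end{document}
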